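\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Log-Lipschitz estimates for fully nonlinear elliptic equations from a four-point maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bX}{\mathbf{X}}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Teixeira's interior Log-Lipschitz estimate for viscosity solutions to $F(X,D^2u)=f$, where $f\in L^n$ and the coefficients have small mean oscillation. No convexity of $F$ is assumed. The known proofs combine the Krylov--Safonov theory, a compactness and stability argument, and the $C^{1,\alpha}$ estimate for the frozen equation. We replace these three ingredients with a maximum principle, applied to $u$ itself at two and then at four points. It rests only on sup-convolution, Alexandrov's theorem and the area formula.
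\end{abstract}

\section{Introduction}

This note concerns the modulus of continuity of solutions to
\begin{equation}\label{eq}
F(X,D^2u)=f(X)\quad\text{in } Q_1,\qquad Q_r:=(-r,r)^n,
\end{equation}
when the source term lies in the critical space $L^n$. The primary result of Teixeira's paper \cite[Theorem 3.2]{T} states that, if the coefficients of $F$ oscillate little in the mean, then
$$
|u(X)-u(Y)|\le C\left\{\|u\|_{L^\infty(Q_1)}+\|f\|_{L^n(Q_1)}\right\}|X-Y|\log\frac1{|X-Y|}
$$
for nearby points of $Q_{1/2}$. Our aim is a simpler proof of this estimate, which is Theorem \ref{main} below.

We assume that $F(X,0)=0$ and that, for all symmetric matrices $A$ and $P\ge0$,
\begin{equation}\label{ell}
\lambda\|P\|\le F(X,A+P)-F(X,A)\le\Lambda\|P\|,
\end{equation}
where $\|\cdot\|$ is the operator norm. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$, and $C$ always denotes such a constant. Dividing the equation by $\lambda$, we take $\lambda=1\le\Lambda$.

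The estimate belongs to the perturbation theory founded by Caffarelli \cite{C1}. The proof in \cite{T} approximates $u$ by a solution of the frozen homogeneous equation. So do the later proofs known to us, including that of the finer gradient estimates of Daskalopoulos, Kuusi and Mingione \cite{DKM}. Three theorems stand behind this step. The H\"older estimate of Krylov and Safonov \cite{KS} makes normalized solutions compact. A stability theorem identifies the equation solved by their limits. The $C^{1,\alpha}$ estimate \cite{Tr,C1} shows that these limits are flat at small scales. In \cite[Chapter 5]{CC}, this last estimate is in turn derived from Jensen's comparison principle and repeated use of the Krylov--Safonov theorem. Even with Mooney's shorter proof \cite{M} of that theorem, the route is a long one.

We do not pass to a limiting equation. Instead we bound the mixed difference
$$
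u(h+k)-u(h)-u(k)+u(0)
$$
directly, by examining the maximum of an explicit function of four points. The points form two pairs, and Hessians are compared only within a pair, which is why $F$ need not be convex. Translating a pair bounds the difference of its two Hessians from above. Stretching both pairs at once gives one of these differences a much larger negative eigenvalue, and ellipticity forbids this. The computation tolerates $L^n$ data because, by the area formula, the maximum can be moved to a position where the source and the oscillation of the coefficients are small at all four points. No Harnack inequality, covering argument or regularity theorem for the frozen equation is used, and all constants can be computed.

Several of the ideas are borrowed. Lemma \ref{mp} is a quantitative form of Jensen's lemma and of the theorem on sums \cite{J,CIL}, proved by the Alexandrov--Bakelman--Pucci argument. Lemma \ref{holder} is the two-point method of Ishii and Lions \cite{IL}, who also used three points to prove semiconcavity under a convexity assumption. The stretching variation corresponds to coupling by reflection \cite{LR}. The closest recent work is that of Hung, Liu and Trudinger \cite{HLT}, who use three collinear points and a reflected variation to bound the Hessian for the $\sigma_2$ and Monge--Amp\`ere equations. The flatness statement in Lemma \ref{flat}, and its iteration, come from \cite{T}. We have not found the four-point argument of Lemma \ref{four} in the literature.

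We close with a word on the setting. As in \cite{CC}, we work with viscosity solutions for continuous $F$ and $f$, and no estimate depends on their moduli of continuity. Remark \ref{notions} extends the proof to measurable data. For $L^n$-viscosity solutions, it quotes the existence lemma on which that notion of solution is built. The Krylov--Safonov estimate is quoted at one place only: to keep the constant uniform up to $\partial Q_{1/2}$ when the oscillation condition is imposed only at points of $Q_{1/2}$, as in \cite{T}. We do not treat the results of \cite{T} for $f\in L^{n-\varepsilon}$ or $f\in\mathrm{BMO}$.

\section{A maximum principle with $L^n$ data}

The oscillation of the coefficients is measured, as in \cite{C1,T}, by
$$
\beta(Y,X):=\sup_{A\neq0}\frac{|F(X,A)-F(Y,A)|}{\|A\|}.
$$
Splitting $A-B$ into its positive and negative parts, we obtain from \eqref{ell}
$$
F(X,A)-F(X,B)\le\Lambda\|(A-B)^+\|-\|(A-B)^-\|.
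$$
In particular $|F(X,A)|\le\Lambda\|A\|$ and $\beta\le2\Lambda$. We record two consequences, valid for $s\ge0$ and any unit vector $e$. First,
\begin{equation}\label{gap}
A-B\le sI,\quad (A-B)e\cdot e\le-t\quad\Longrightarrow\quad F(X,A)-F(X,B)\le\Lambda s-t.
\end{equation}
Second, with $C_0$ universal,
\begin{equation}\label{freeze}
F(X,A)\ge-s\quad\Longrightarrow\quad
\begin{cases}
\|A\|\le\Lambda\|A^+\|+s,\\
F(Y,A)\ge-C_0\big(s+\beta(Y,X)\|A^+\|\big).
\end{cases}
\end{equation}
Thus, wherever the Hessian is bounded above, the coefficients can be frozen at the cost of an additional source term. The first lemma says this for viscosity solutions.

\begin{lemma}\label{reg}
Let $u$ solve $F(X,D^2u)=f$ in an open set $\Omega\supset\overline B_1$. Let $Y\in\Omega$, $K\ge1$ and $g:=C_0(|f|+K\beta(Y,\cdot))$. There are semiconvex functions $u_j\to u$ uniformly on $\overline B_1$, and functions $0\le g_j\to g$ in $L^n(B_1)$, such that for almost every $X\in B_1$
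$$
D^2u_j(X)\le KI\quad\Longrightarrow\quad F(Y,D^2u_j(X))\ge-g_j(X).
$$
\end{lemma}

\begin{proof}
Take the sup-convolutions $u_j(X):=\max_Z\{u(Z)-j|X-Z|^2\}$, with $Z$ ranging over a closed ball in $\Omega$ slightly larger than $B_1$. They are semiconvex and converge uniformly to $u$. By Alexandrov's theorem they are twice differentiable at almost every $X$. There, $A=D^2u_j(X)$ satisfies $F(Z,A)\ge f(Z)$ at a maximizer $Z=X+O(j^{-1/2})$; see \cite[Appendix]{CIL}.

If $A\le KI$, then \eqref{freeze} bounds $\|A\|$ independently of $j$ and $X$. Uniform continuity then gives $F(X,A)\ge-|f(X)|-o(1)$, uniformly in $X$. Apply \eqref{freeze} once more and take $g_j=g+o(1)$.
\end{proof}

The next lemma is our only tool. At a maximum involving several points, it lets us argue as if $u$ were a smooth solution of the frozen homogeneous equation, up to an error $\mu$.

\begin{lemma}[Maximum principle]\label{mp}
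There is a universal $c_0>0$ with the following property. Let $u$ solve $F(X,D^2u)=f$ in $\Omega$, and let $Y\in\Omega$, $m\le4$, $\sigma_i=\pm1$, $K\ge1$, $\mu>0$. Let $\mathcal B\subset\Omega^m$ be the closed ball of $\mathbb R^{mn}$ with radius $r$ and center $(\bar X_1,\dots,\bar X_m)$, and let $\varphi\in C^2(\mathcal B)$ satisfy $\|D^2\varphi\|\le K\mu$. Suppose that
$$
\sum_{i=1}^m\sigma_iu(X_i)-\varphi(X_1,\dots,X_m)
$$
attains its maximum over $\mathcal B$ at the center, and that for every $i$
\begin{equation}\label{small}
\mu^{-1}\|f\|_{L^n(B_r(\bar X_i))}+\|\beta(Y,\cdot)\|_{L^n(B_r(\bar X_i))}\le c_0K^{-5}r.
\end{equation}
Then there are a point $\bX\in\mathcal B$ and symmetric matrices $A_1,\dots,A_m$ such that
\begin{equation}\label{sums}
\diag(\sigma_1A_1,\dots,\sigma_mA_m)\le D^2\varphi(\bX)+\mu I,\qquad \sigma_iF(Y,A_i)\ge-\mu.
\end{equation}
\end{lemma}

\begin{proof}
The function $v_i(X):=\sigma_iu(\bar X_i+rX)/(\mu r^2)$ solves an equation with operator $\sigma_i\mu^{-1}F(\bar X_i+rX,\sigma_i\mu A)$, which satisfies \eqref{ell}. Its frozen operator is $F_i(A):=\sigma_i\mu^{-1}F(Y,\sigma_i\mu A)$. By \eqref{small}, its source and its oscillation have $L^n(B_1)$ norms at most $c_0K^{-5}$. Rescale $\varphi$ in the same way, so that $\mathcal B$ becomes the unit ball and $\|D^2\varphi\|\le K$. We must find $\bX$ and matrices $M_i$ with
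\begin{equation}\label{goal}
\diag(M_1,\dots,M_m)\le D^2\varphi(\bX)+I,\qquad F_i(M_i)\ge-1,
\end{equation}
for then $A_i=\sigma_i\mu M_i$ will do.

The value at the origin of
$$
\Psi(\bX):=\sum_iv_i(X_i)-\varphi(\bX)-\tfrac12|\bX|^2
$$
exceeds its values on $\partial\mathcal B$ by at least $1/2$. Replace each $v_i$ by an approximation from Lemma \ref{reg}, applied with $2K$. We choose it so close that this margin is still $1/4$, and so that the corresponding error, now called $g_i$, satisfies $\|g_i\|_{L^n(B_1)}\le Cc_0K^{-4}$.

Let $\Gamma$ be the set of interior points of $\mathcal B$ at which $\Psi$ has a supporting plane from above. Every vector of length less than $1/4$ is the slope of such a plane. Since $\Psi$ is semiconvex, it is differentiable on $\Gamma$ and $D\Psi$ is locally Lipschitz there. The area formula gives
\begin{equation}\label{area}
c(n)\le\int_\Gamma\det(-D^2\Psi)\,d\bX,\qquad c(n)>0.
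\end{equation}

At almost every $\bX\in\Gamma$ the Hessians $M_i:=D^2v_i(X_i)$ exist, and $D^2\Psi\le0$ is the first inequality in \eqref{goal}. It implies $M_i\le2KI$. Hence $F_i(M_i)\ge-g_i(X_i)$, and $\|M_i\|\le2\Lambda K+g_i(X_i)$ by \eqref{freeze}. If $g_i(X_i)\le1$ for all $i$ at one of these points, we are done.

Otherwise, at almost every point of $\Gamma$ some $j$ has $1+g_j(X_j)\le2g_j(X_j)$. The determinant of a nonnegative matrix is at most the product of its diagonal entries, so
$$
\det(-D^2\Psi)\le CK^{4n}\prod_i\big(1+g_i(X_i)\big)^n\le CK^{4n}\sum_jg_j(X_j)^n\prod_{i\ne j}\big(1+g_i(X_i)\big)^n.
$$
By Fubini's theorem, the integral of the last expression over $(B_1)^m$ is at most $Cc_0^n$, provided $c_0\le1$. For small $c_0$ this contradicts \eqref{area}.
\end{proof}

\begin{remark}\label{notions}
The notion of solution matters only in Lemma \ref{reg}, and that lemma also holds when $F$ and $f\in L^n$ are merely measurable in $X$. For strong solutions in $W^{2,n}_{\rm loc}$, mollify $u$ and use \eqref{freeze} with $s=|f|+\Lambda\|D^2u_j-D^2u\|$.

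For an $L^n$-viscosity solution, \eqref{freeze} shows that $G(D^2u)\ge-g$ in the $L^n$-viscosity sense, where
$$
G(A):=F(Y,A)+2\Lambda C_0\|(A-KI)^+\|.
$$
This operator is uniformly elliptic, and it equals $F(Y,A)$ when $A\le KI$. Let $\mathcal M^-$ be a Pucci operator with $G(A)-G(A-P)\ge\mathcal M^-(P)$ for all symmetric $A,P$. On a ball $B$ slightly larger than $B_1$, choose continuous $0\le g_j\to g$ in $L^n(B)$. By \cite[Lemma 3.1]{CCKS}, there are $w_j\in W^{2,n}_{\rm loc}(B)\cap C(\overline B)$ with
$$
\mathcal M^-(D^2w_j)\ge g-g_j\ \text{ a.e.},\qquad\|w_j\|_{L^\infty(B)}\le C\|g-g_j\|_{L^n(B)}.
$$
Testing $u$ with $\phi-w_j$, for $\phi\in C^2$, shows that $G(D^2(u+w_j))\ge-g_j$ in the ordinary viscosity sense. Sup-convolutions of $u+w_j$ then have the required properties.

The quoted lemma is not elementary, since it relies on the regularity theory for Pucci's equation. However, it is already needed in \cite{CCKS} to prove the basic maximum principle for $L^n$-viscosity solutions.
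\end{remark}

\section{$C^{0,1/2}$ regularity estimates}

For $0<\theta\le1$, let $\mathcal N(\theta)$ be the set of functions $u$ that solve, in $B_1$, some equation $F(X,D^2u)=f$ of the kind above, with $|u|\le1$, $\|f\|_{L^n(B_1)}\le\theta$ and
\begin{equation}\label{osc}
\|\beta(Y,\cdot)\|_{L^n(B_r(Y))}\le\theta r\qquad\text{whenever } B_r(Y)\subset B_1.
\end{equation}
If $u\in\mathcal N(\theta)$, then $-u\in\mathcal N(\theta)$. We shall need a common modulus of continuity for this class, and two points suffice to produce one.

\begin{lemma}\label{holder}
If $\theta$ is universally small, every $u\in\mathcal N(\theta)$ satisfies
$$
|u(X)-u(Y)|\le2000\Lambda\,|X-Y|^{1/2}\qquad\text{for }X,Y\in B_{1/2}.
$$
\end{lemma}

\begin{proof}
Fix $X_0\in B_{1/2}$ and put $\varphi(X_1,X_2):=2000\Lambda|X_1-X_2|^{1/2}+32|X_1-X_0|^2$. It suffices to show that $u(X_1)-u(X_2)\le\varphi$ on $\overline B_{7/8}\times\overline B_{7/8}$. Suppose instead that the difference has a positive maximum at $(\bar X_1,\bar X_2)$. Then $|\bar X_1-X_0|<1/4$, and $t:=|\bar X_1-\bar X_2|$ satisfies $0<t<10^{-6}$.

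Take $r=t/4$ and $\mu=64t^{-3/2}\ge64$. On the ball of radius $r$ about the maximum point, we have $t/2\le|X_1-X_2|\le2t$ and $\|D^2\varphi\|\le100\Lambda\mu$. Both balls $B_r(\bar X_i)$ lie in $B_{2t}(\bar X_1)\subset B_1$. With $Y=\bar X_1$, the left side of \eqref{small} is therefore at most $9\theta r$. For small $\theta$, Lemma \ref{mp} applies with signs $(+,-)$ and gives a point $(X_1,X_2)$ and matrices $A_1,A_2$.

Let $e$ be the direction of $X_1-X_2$. Evaluating \eqref{sums} on the vectors $(\xi,\xi)$ and $(e,-e)$, we find
$$
A_1-A_2\le3\mu I,\qquad(A_1-A_2)e\cdot e\le3\mu-2000\Lambda(2t)^{-3/2}\le-6\Lambda\mu.
$$
By \eqref{sums} and \eqref{gap}, $-2\mu\le F(Y,A_1)-F(Y,A_2)\le-3\Lambda\mu$, which is false.
\end{proof}

\section{Log-Lipschitz estimates}

We now repeat the argument with two pairs of points. This is the heart of the proof.

\begin{lemma}[Four-point estimate]\label{four}
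There are universal constants $C$ and $\gamma\in(0,1)$ with the following property. For every $\eta>0$ there is $\theta>0$, depending only on $\eta$ and universal constants, such that every $u\in\mathcal N(\theta)$ satisfies
\begin{equation}\label{mixed}
|u(h+k)-u(h)-u(k)+u(0)|\le C|h||k|^\gamma+\eta\qquad\text{for }|h|,|k|\le1/8.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the barrier.} Let $N:=6\Lambda$ and $\gamma:=e^{-2N}/(5N)$. For $b>0$ and $0\le a\le2b$, write $\tau=a/b$ and $E=e^{N\tau}$, and define
$$
\psi(a,b):=\gamma^{-1}ab^\gamma-b^{1+\gamma}(E-1).
$$
With $W(\tau):=\tau-(1+\gamma)(E-1)+N\tau E$, we compute
$$
\psi_a=b^\gamma(\gamma^{-1}-NE),\qquad\psi_b=b^\gamma W,\qquad\psi_{bb}=b^{\gamma-1}(\gamma W-\tau W').
$$
Since $\tau\le2$, we have $5NE\le\gamma^{-1}$ and $W\le4NE$. Also $W'=1-\gamma NE+N^2\tau E>0$. Therefore $\psi_b\le4NEb^\gamma\le\psi_a$, and
\begin{equation}\label{barrier}
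\psi_{aa}=-N^2Eb^{\gamma-1},\qquad\max\{\psi_{bb},\,\psi_b/b\}\le4NEb^{\gamma-1}.
\end{equation}
For $a,b\ge0$ define the continuous symmetric function
$$
\omega(a,b):=\psi(\min\{a,b\},\max\{a,b\}),\qquad\omega(0,0):=0.
$$
Then
\begin{equation}\label{omega}
0\le\omega(a,b)\le\gamma^{-1}ab^\gamma,\qquad\text{and}\qquad\omega(a,b)\le\psi(a,b)\ \text{ if }a\le2b.
\end{equation}
The lower bound holds because $\psi(0,b)=0$ and $\psi_a>0$. The last inequality is an equality for $a\le b$. For $b<a\le2b$, it follows by integrating $\psi_a-\psi_b\ge0$ along the segment from $(b,a)$ to $(a,b)$.

\medskip
\emph{Step 2: locating the maximum.} Fix a smooth $\zeta\ge0$ with $\zeta=0$ on $B_{1/4}$ and $\zeta=4$ outside $B_{1/3}$, and put $M:=2+2\sup\|D^2\zeta\|$. By Lemma \ref{holder}, there is $\delta=\delta(\eta)\in(0,1/2)$ such that
\begin{equation}\label{modulus}
|u(X)-u(Y)|\le\eta/2\qquad\text{for }X,Y\in B_{1/2}\text{ with }|X-Y|\le2\delta.
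\end{equation}
For $X_1,\dots,X_4\in\overline B_{1/2}$, write
$$
h=X_2-X_1,\qquad k=X_3-X_1,\qquad d=X_1-X_2-X_3+X_4,
$$
and $a=|h|$, $b=|k|$. The four points form a parallelogram exactly when $d=0$. Consider
$$
\Phi:=u(X_1)-u(X_2)-u(X_3)+u(X_4)-M\omega(a,b)-\frac{4|d|^2}{\delta^2}-\sum_{i=1}^4\zeta(X_i).
$$
We claim that $\Phi\le\eta$. Evaluating at $(0,h,k,h+k)$, and doing the same for $-u$, then gives \eqref{mixed} with $C=M/\gamma$.

Suppose that $\max\Phi>\eta$. Exchanging $X_2$ and $X_3$ swaps $a$ and $b$ and leaves $\Phi$ unchanged, so we may choose a maximum point with $a\le b$. Since $|u|\le1$, at this point every $X_i$ lies in $B_{1/3}$ and $|d|\le\delta$. Moreover $a>\delta$. Indeed, otherwise $|X_2-X_1|\le\delta$ and $|X_4-X_3|=|h+d|\le2\delta$, and \eqref{modulus} would give $\Phi\le\eta$.

Let $\mathcal B$ be the closed ball of radius $r=\delta/5$ about this point. On $\mathcal B$, the lengths $a$ and $b$ differ from their central values by less than $\delta/3$. Hence $\delta/2\le a\le2b$ and $b\le1$ there. By \eqref{omega}, we may replace $\omega$ by $\psi$ in $\Phi$, and the maximum over $\mathcal B$ is still attained at the center. The resulting test function
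$$
\varphi:=M\psi(a,b)+\frac{4|d|^2}{\delta^2}+\sum_{i=1}^4\zeta(X_i)
$$
is smooth on $\mathcal B$, with $\|D^2\varphi\|\le K$ for some $K=K(\delta)\ge1$. If $2\theta\le c_0K^{-5}r$, Lemma \ref{mp} applies with $Y=0$, $\mu=1$ and signs $(+,-,-,+)$. It gives a point $\bX\in\mathcal B$ and matrices $A_1,\dots,A_4$.

\medskip
\emph{Step 3: three variations.} From now on $h,a,b,E$ are evaluated at $\bX$. Put
$$
P:=A_1-A_2,\qquad P':=A_4-A_3,\qquad\kappa:=MEb^{\gamma-1}\ge M\ge2.
$$
We evaluate the matrix inequality in \eqref{sums} in three kinds of directions. None of them changes $d$, so the term $4|d|^2/\delta^2$ contributes nothing.

The directions $(\xi,\xi,0,0)$ and $(0,0,\xi,\xi)$ translate one pair. They fix $h$ and move $k$ by $\mp\xi$. The Hessian of $\psi(a,|k|)$ in $k$ has eigenvalues $\psi_{bb}$ and $\psi_b/b$, so \eqref{barrier} gives
$$
P,\ P'\le(4N\kappa+M)I\le5N\kappa I.
$$
Here the term $M$ accounts for $D^2\zeta$ and for the error $\mu I$.

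The direction $(-e,e,-e,e)$, with $e=h/a$, stretches both pairs. It fixes $k$ and increases $a$ at speed $2$. Hence
$$
(P+P')e\cdot e\le4M\psi_{aa}+2M=-4N^2\kappa+2M\le-2N^2\kappa.
$$
So one of $Pe\cdot e$ and $P'e\cdot e$ is at most $-N^2\kappa$. In the first case, \eqref{sums} and \eqref{gap} yield
$$
-2\le F(0,A_1)-F(0,A_2)\le5\Lambda N\kappa-N^2\kappa=-\Lambda N\kappa<-2.
$$
The second case gives the same contradiction with $A_4$ and $A_3$.
\end{proof}

Averaging \eqref{mixed} in $k$ produces an affine approximation.

\begin{lemma}\label{flat}
There are universal constants $\theta_0$, $C$ and $\rho\le1/8$ such that, for every $u\in\mathcal N(\theta_0)$, some vector $p$ with $|p|\le C$ satisfies
$$
\sup_{X\in B_\rho}|u(X)-u(0)-p\cdot X|\le\rho.
$$
\end{lemma}

\begin{proof}
Let $\chi_R$ be a standard mollifier supported in $B_R$, with $R\le1/8$, and put $U(h):=\int u(h+k)\chi_R(k)\,dk$. On $B_{1/8}$ we have $|DU|\le C/R$ and $\|D^2U\|\le C/R^2$. Integrating \eqref{mixed} against $\chi_R(k)$ gives
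$$
|u(h)-u(0)-U(h)+U(0)|\le C|h|R^\gamma+\eta.
$$
With $p=DU(0)$ and $|h|\le\rho$, it follows that
$$
|u(h)-u(0)-p\cdot h|\le C\rho R^\gamma+C\rho^2R^{-2}+\eta.
$$
Choose $R$, then $\rho$, then $\eta$, so that each term is at most $\rho/3$. The choice of $\eta$ fixes $\theta_0$.
\end{proof}

\begin{theorem}[{Teixeira \cite[Theorem 3.2]{T}}]\label{main}
There are universal constants $\theta_0,C>0$ with the following property. Let $u$ be a viscosity solution to \eqref{eq}, and suppose that
\begin{equation}\label{hyp}
\|\beta(Y,\cdot)\|_{L^n(B_r(Y))}\le\theta_0r\qquad\text{for }0<r\le1/4
\end{equation}
at every $Y\in Q_{3/4}$. Then, for $X,Y\in Q_{1/2}$ with $|X-Y|\le1/2$,
$$
|u(X)-u(Y)|\le C\left\{\|u\|_{L^\infty(Q_1)}+\|f\|_{L^n(Q_1)}\right\}|X-Y|\log\frac1{|X-Y|}.
$$
The same conclusion holds if \eqref{hyp} is assumed only at the points $Y\in Q_{1/2}$.
\end{theorem}

\begin{proof}
Let $w\in\mathcal N(\theta_0)$, with operator $F$ and source $f$, and take $p$ from Lemma \ref{flat}. The function
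$$
v(X):=\frac{w(\rho X)-w(0)}{\rho}-p\cdot X
$$
satisfies $|v|\le1$ in $B_1$. It solves the equation with operator $\rho F(\rho X,A/\rho)$ and source $\rho f(\rho X)$. This rescaling preserves \eqref{osc} and does not increase the $L^n$ norm of the source, so $v\in\mathcal N(\theta_0)$. Define
$$
L_j:=\sup\left\{\frac{|w(X)-w(0)|}{|X|}\ :\ w\in\mathcal N(\theta_0),\ \rho^j\le|X|<1\right\}.
$$
Then $L_1\le2/\rho$. The identity $w(X)-w(0)=\rho v(X/\rho)+p\cdot X$ in $B_\rho$, together with $v(0)=0$, gives $L_{j+1}\le L_j+C$. Thus $L_j\le Cj$, which means that
\begin{equation}\label{origin}
|w(X)-w(0)|\le C|X|\left(1+\log\frac1{|X|}\right)\qquad\text{for }w\in\mathcal N(\theta_0),\ X\in B_1.
\end{equation}

Now let $S:=\|u\|_{L^\infty(Q_1)}+\|f\|_{L^n(Q_1)}$, which we may assume positive and finite, and fix $Y\in Q_{1/2}$. Since $B_{1/4}(Y)\subset Q_{3/4}$, the function $w(X):=\theta_0S^{-1}u(Y+X/4)$ belongs to $\mathcal N(\theta_0)$. So \eqref{origin} proves the estimate for $|X-Y|<1/4$. For $1/4\le|X-Y|\le1/2$ it follows from $|u|\le S$.

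For the last assertion, redefine $\mathcal N(\theta)$ by requiring \eqref{osc} only for balls centered at the origin. This class is invariant under the same rescaling, and the other balls were used only in Lemma \ref{holder}, to obtain \eqref{modulus}. In place of that lemma, use the Krylov--Safonov estimate: if $|u|\le1$ and $\|f\|_{L^n(B_1)}\le1$, then $\|u\|_{C^\alpha(B_{1/2})}\le C$ for a universal $\alpha>0$. See \cite[Proposition 4.10]{CC}, or \cite{Si} for measurable data. The rest of the proof is unchanged.
\end{proof}

We end with three remarks.

\begin{remark}
In \cite{T} the hypothesis is written as $\sup_{Y\in Q_{1/2}}\|\beta(Y,\cdot)\|_{L^n}\le\vartheta_0$. The proof there applies it to every rescaled operator, so it is used in the scale-invariant form \eqref{hyp}. If the norm is instead taken over $Q_1$ only, the inequality $\beta(Y,Y')\le\beta(Y,X)+\beta(Y',X)$ gives $\beta\le C\vartheta_0$ on $Q_{1/2}\times Q_{1/2}$. Then \eqref{hyp} holds, with $C\vartheta_0$ for $\theta_0$, on all balls inside $Q_{1/2}$. The restriction $|X-Y|\le1/2$ is needed because $-t\log t$ vanishes at $t=1$.
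\end{remark}

\begin{remark}
Suppose that \eqref{hyp} is known only on balls inside $Q_{1/2}$. Starting from a smaller ball than $B_{1/4}(Y)$, the first part of the proof gives the estimate on each compact subset of $Q_{1/2}$, with a constant depending also on that subset. The Krylov--Safonov estimate thus serves only to reach $\partial Q_{1/2}$.
\end{remark}

\begin{remark}
If $F$ is independent of $X$ and $f=0$, we may let $\eta\to0$ in \eqref{mixed}, at any interior base point. The difference quotients of $u$ are then uniformly $\gamma$-H\"older continuous. So the $C^{1,\alpha}$ estimate on which the earlier proofs rely comes out of Lemma \ref{four}, with the explicit exponent $\gamma=e^{-12\Lambda}/(30\Lambda)$.
\end{remark}

\end{document}
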